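\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Theorem #1.} \emph{#2}\par\medskip}
\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Exact Solutions of Hermitian Gravity\\[2mm] and Their Real Space-Time Limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{center}
{\bf Abstract}
\end{center}
We study the field equation of Chamseddine's action for a Hermitian metric in
four complex dimensions. Its reduction to gravity coupled to an antisymmetric
tensor was known only at zero imaginary coordinates, with nonlinear terms
dropped. We prove that nondegenerate analytic boundary data on the real slice
extend locally to an exact solution if and only if three algebraic conditions
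hold. The boundary conditions originally proposed force the Kretschmann scalar
of a vacuum metric to vanish, and so exclude the Schwarzschild solution. A
duality rotation of the Weyl tensor removes the obstruction. For every analytic
Lorentzian metric and antisymmetric tensor we construct local boundary
conditions under which an exact Hermitian solution exists precisely when the
full nonlinear low-energy equations hold. These conditions are covariant
functions of the two fields wherever the quadratic Weyl invariant is nonzero.
Elsewhere they use an auxiliary tensor, and we show that no covariant
prescription can cover all solutions.
\vfill
\end{titlepage}

\section{Introduction}

Hermitian metrics entered the theory of gravitation in the nineteen forties,
when Einstein and Straus combined a symmetric and an antisymmetric tensor into
one field $G_{\mu\nu}+iB_{\mu\nu}$ on a real manifold \cite{ES}. Theories of
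this kind lose the gauge invariance of $B_{\mu\nu}$ beyond the linear
approximation \cite{DDM}. Following Witten's discussion of strings on
complexified space-time \cite{Witten}, Chamseddine \cite{C1} proposed to make
the coordinates complex as well, $z^\mu=x^\mu+iy^\mu$, with
\[
F=ig_{\mu\bar\nu}\,dz^\mu\wedge d\bar z^\nu,\qquad
g_{\mu\bar\nu}\big|_{y=0}=G_{\mu\nu}(x)+iB_{\mu\nu}(x).
\]
He found that only one two-derivative action has the correct linearized limit.
This action and its field equation are
\begin{equation}
I=\frac i2\int F\wedge\partial F\wedge\bar\partial F,\qquad
F\wedge\partial\bar\partial F+\frac12\,\partial F\wedge\bar\partial F=0.
\label{field}
\end{equation}
He then imposed boundary conditions on the torsion and curvature at $y=0$, in
order to recover the low-energy equations for $G_{\mu\nu}$ and
$H_{\mu\nu\rho}=\partial_\mu B_{\nu\rho}+\partial_\nu B_{\rho\mu}
+\partial_\rho B_{\mu\nu}$. We normalize these equations by the Lagrangian
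$R-\frac1{12}H^2$, so that they read
\begin{equation}
\mathcal S_{\mu\nu}\equiv R_{\mu\nu}-\frac12G_{\mu\nu}R
-\frac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}+\frac1{24}G_{\mu\nu}H^2=0,
\qquad\nabla^\rho H_{\rho\mu\nu}=0.
\label{low}
\end{equation}
In \cite{C1} the field equation is examined only at $y=0$, and terms of second
order in $\partial G$ and $\partial B$ are neglected. The exact relation between
(\ref{field}) and (\ref{low}), and the dependence on $y$ to all orders, are left
as open problems there and in \cite{C2}.

Later models of Hermitian gravity \cite{MP}, \cite{CM} use different actions. In
geometry, torsion functionals have been studied on compact manifolds with
positive metrics \cite{Gaud}, \cite{ZZ}. Zhang and Guo \cite{ZG} recently
considered the functional $I$, normalized by the volume, and showed that a
pluriclosed metric is critical exactly when it is astheno-K\"ahler. It is also
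known that an analytic Riemannian metric has a K\"ahler extension to a
complexification \cite{GS}. Such an extension solves (\ref{field}) trivially,
but it has no torsion and cannot carry $H\neq0$. The work closest to ours in
method comes from massive gravity. For a real metric independent of $y$, the
action $I$ is the cubic interaction of \cite{FPW}, \cite{Hint}. Hinterbichler
\cite{Hint} showed that its St\"uckelberg scalar couples to the linearized
Gauss--Bonnet term, and that the equations stay of second order in the
decoupling limit. We use Hermitian versions of both observations. None of these
papers treats the boundary problem of \cite{C1}.

Our aim is to solve that problem locally, for analytic fields and with no
approximation. We find its complete set of integrability conditions for
nondegenerate data (Theorem A). We then determine which metrics are allowed by
the boundary conditions of \cite{C1}, away from Petrov type N, and find that
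the Schwarzschild metric is not among them (Theorem B). The main application is
a corrected set of boundary conditions under which (\ref{field}) is solvable in
a full complex neighbourhood if and only if (\ref{low}) holds exactly
(Theorem C). Finally, we show that a covariant rule fixing the $y$ dependence
for \emph{all} solutions of (\ref{low}) does not exist (Theorem D). Section two
contains the identities and the description of boundary data. Section three
proves the existence theorem, section four applies it to the four dimensional
limit, and section five concludes.

\section{Hermitian geometry near the real slice}

We work near a point $p$ of the slice $\Sigma=\{y=0\}\subset\mathbb C^4$ and
shrink neighbourhoods without comment. Analytic means real analytic, and analytic
changes of coordinates on $\Sigma$ are extended holomorphically. Greek indices
run from $0$ to $3$, while $j,k,l=1,2,3$ and $a,b=2,3$. Wedge signs are omitted.
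Put
\[
T=\partial F=-\frac i2T_{\mu\nu\bar\rho}\,dz^\mu dz^\nu d\bar z^\rho,\qquad
\Psi=i\partial\bar\partial F,
\]
where $T_{\mu\nu\bar\rho}=\partial_\nu g_{\mu\bar\rho}-\partial_\mu
g_{\nu\bar\rho}$ is the torsion of the Chern connection. The form $\Psi$ is real
and closed, and
\[
\partial T=0,\qquad\bar\partial T=i\Psi,\qquad\partial\bar T=-i\Psi .
\]
Define
\[
E=F\Psi+\frac i2T\bar T,\qquad C=T\Psi,\qquad P=\Psi^2 .
\]
The field equation is $E=0$. For any $F$ we have
\[
\partial E=T\Psi-\frac i2T\,\partial\bar T=\frac12C,\qquad\bar\partial C=iP .
\]
Every smooth solution therefore satisfies the three algebraic conditions
\begin{equation}
F\Psi+\frac i2T\bar T=0,\qquad T\Psi=0,\qquad\Psi^2=0.
\label{three}
\end{equation}
To pass to components, let $\omega_n=i\,dz^nd\bar z^n$ (no sum) and
$\Omega=\omega_0\omega_1\omega_2\omega_3$, and set
\[
i\,dz^\mu d\bar z^\nu E=E^{\mu\bar\nu}\,\Omega,\qquad
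d\bar z^\nu C=2iC^{\bar\nu}\,\Omega,\qquad C^\mu=\overline{C^{\bar\mu}} .
\]
The matrix $E^{\mu\bar\nu}$ is Hermitian, and we use the same convention for
other $(3,3)$-forms. The two identities become
\begin{equation}
C^{\bar\nu}=\partial_\mu E^{\mu\bar\nu},\qquad
C^\mu=\partial_{\bar\nu}E^{\mu\bar\nu},\qquad
P=2\,\partial_\mu C^\mu\,\Omega .
\label{div}
\end{equation}

By \emph{boundary data} we mean the values on $\Sigma$ of all coefficients of
$F$, $T$ and $\Psi$. They are not quite independent. Let $e^*$ be the pull-back
to $\Sigma$, which replaces both $dz^\mu$ and $d\bar z^\mu$ by $dx^\mu$. From
$dF=T+\bar T$ and $dT=i\Psi$ we get
\begin{equation}
2\re e^*T=d\,e^*F,\qquad e^*\Psi=d\,\im e^*T .
\label{adm}
\end{equation}
We call analytic data \emph{admissible} if they satisfy (\ref{adm}).

All admissible data come from some analytic $F$, not necessarily a solution. To
see this, first extend $g_{\mu\bar\nu}$ independently of $y$. By (\ref{adm}),
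the change needed in $T$ has the form
$(r_{\mu\nu\rho}+is_{\mu\nu\rho})dz^\mu dz^\nu d\bar z^\rho$, where $r$ and $s$
are real and antisymmetric in $\mu\nu$, and $r_{[\mu\nu\rho]}=0$. It is produced
by
\[
\delta g_{\nu\bar\rho}=y^\mu\Big[\frac43(r_{\mu\nu\rho}+r_{\mu\rho\nu})
+2i(s_{\mu\nu\rho}-s_{\mu\rho\nu}-s_{\nu\rho\mu})\Big].
\]
The change then needed in $\Psi$ has zero pull-back, again by (\ref{adm}). The
real part of its coefficients thus has the symmetries of a Riemann tensor, and
the imaginary part lies in $\Lambda^2(\Lambda^2\mathbb R^4)$. Both spaces are
irreducible under $GL(4,\mathbb R)$. Adding $y^\sigma y^\tau f_{\sigma\tau}(x)$
to $F$, with real $(1,1)$-forms $f_{\sigma\tau}=f_{\tau\sigma}$, leaves $F$ and
$T$ unchanged on $\Sigma$ and adds $\frac i2dz^\sigma d\bar z^\tau
f_{\sigma\tau}$ to $\Psi$. This map is equivariant. Forms $f_{\sigma\tau}$ with
real symmetric matrices give a nonzero image in the first space, and those with
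imaginary antisymmetric matrices give a nonzero image in the second. The map is
therefore onto their sum, which proves the claim.

We shall also need some algebra, which is that of double forms \cite{Kul}. To
the metric, to $H$, and to any tensor with the symmetries of the Riemann tensor
we attach the forms
\[
\hat G=iG_{\mu\nu}dz^\mu d\bar z^\nu,\quad
\hat H=-\frac16H_{\mu\nu\rho}dz^\mu dz^\nu d\bar z^\rho,\quad
\hat R=\frac14R_{\mu\nu\rho\sigma}dz^\mu dz^\nu d\bar z^\rho d\bar z^\sigma .
\]
They satisfy $e^*\hat G=e^*\hat R=0$. Since
$e^*F=-B_{\mu\nu}dx^\mu dx^\nu$, we also have $2e^*\hat H=d\,e^*F$. Expanding a
product of two $\epsilon$ symbols in terms of the metric gives, for a real form
$\sigma=i\sigma_{\mu\nu}dz^\mu d\bar z^\nu$,
\begin{equation}
\begin{aligned}
(\hat G^2\sigma)^{\mu\bar\nu}&=2\det G\,
\big(G^{\mu\nu}\sigma^\rho{}_\rho-\sigma^{\nu\mu}\big),\\
(\hat G\hat R)^{\mu\bar\nu}&=-\det G\,\big(R^{\mu\nu}-\tfrac12G^{\mu\nu}R\big),\\
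\hat R^2&=\tfrac14\det G\,\big(R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}
-4R_{\mu\nu}R^{\mu\nu}+R^2\big)\,\Omega .
\end{aligned}
\label{alg}
\end{equation}
In particular $\sigma\mapsto\hat G^2\sigma$ is invertible.

From now on $G$ has signature $(-+++)$. A trace-free tensor $V$ with the
symmetries of the Riemann tensor is said to be of \emph{Weyl type}. In an
oriented orthonormal frame such tensors correspond bijectively to complex
symmetric trace-free $3\times3$ matrices $Q$, with $\re Q_{jk}=V_{0j0k}$
\cite{SKM}. The connected Lorentz group acts by $Q\mapsto OQO^{-1}$, with $O$
ranging over $SO(3,\mathbb C)$. Multiplication of $Q$ by $i$ is the Hodge dual,
up to sign. One has $V_{\mu\nu\rho\sigma}V^{\mu\nu\rho\sigma}=8\re\tr Q^2$, and
$Q^2=0$ exactly when $V$ is zero or of Petrov type N. From (\ref{alg}) and
polarization,
\begin{equation}
\hat G\hat V=0,\qquad\hat V\hat V'=2\det G\,\re\tr(QQ')\,\Omega .
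\label{weyl}
\end{equation}

\section{Solutions to all orders in the imaginary coordinates}

We now show that, for nondegenerate data, there are no integrability conditions
beyond (\ref{three}). The Cauchy--Kovalevskaya theorem does not apply to $E=0$
directly, since a change of $F$ by $\partial\bar\alpha+\bar\partial\alpha$ does
not affect $\Psi$. We therefore introduce St\"uckelberg fields and consider
corrections
\begin{equation}
\delta F=h+\partial\bar\alpha+\bar\partial\alpha+i\partial\bar\partial K,\qquad
\delta T=\partial h+\partial\bar\partial\alpha,\qquad
\delta\Psi=i\partial\bar\partial h .
\label{corr}
\end{equation}
Here $h$ is a real $(1,1)$-form, $\alpha$ is a $(1,0)$-form and $K$ is a real
function. The corrections are finite, and the corrected $E$, $C$, $P$ contain at
most second derivatives of $u=(h,\alpha,K)$.

Fix a direction $y^n$ and denote $\partial/\partial y^n$ by a prime. The terms
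of (\ref{corr}) containing $u''$ are $\frac14\omega_nK''$,
$-\frac i4\omega_n\alpha''$ and $\frac14\omega_nh''$. Because $\omega_n^2=0$,
the triple $(E,C,P)$ is affine in $u''$. Its linear part is
$\frac14\omega_nL(u'')$, where
\begin{equation}
L(h,\alpha,K)=\Big(Fh+K\Psi+\frac12\alpha\bar T-\frac12T\bar\alpha,\ \
Th-i\alpha\Psi,\ \ 2\Psi h\Big).
\label{symbol}
\end{equation}
We call the boundary data \emph{nondegenerate} at $p$ if, in some coordinates on
$\Sigma$, the following open conditions hold at $p$.
\begin{itemize}
\item[(i)] $g_{3\bar3}\neq0$.
\item[(ii)] With all forms restricted to the $(z^2,z^3)$ plane, the map
\[
(m,f)\mapsto\Big(iFm-\frac12fT,\ \ \bar Tm+f\Psi\Big)
\]
from $\Lambda^{1,0}\oplus\mathbb C$ to $\Lambda^{2,1}\oplus\Lambda^{2,2}$ is
invertible.
\item[(iii)] With all forms restricted to the space $(z^1,z^2,z^3)$, the map $L$
is invertible. It acts between real spaces of dimension $9+6+1$.
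\end{itemize}

Take admissible nondegenerate data satisfying (\ref{three}) on $\Sigma$, and
start from any analytic $F$ with these data. We make four corrections of the
form (\ref{corr}). In each we choose a direction $y^n$, some components of $u$,
and equally many components of $(E,C,P)$, in such a way that the coefficient of
$u''$ is invertible at $p$. Setting the chosen components of $(E,C,P)$ to zero
then expresses $u''$ as an analytic function of the coordinates and of the other
derivatives of $u$ of order at most two. By the Cauchy--Kovalevskaya theorem
\cite{Fol}, such a system has an analytic solution near $p$ with $u=u'=0$ on
$y^n=0$.

Each of these corrections has two useful properties. First, on $y^n=0$ all
derivatives of $u$ of order at most two vanish except $u''$, so that
\begin{equation}
\delta(E,C,P)=\frac14\omega_nL(u'')\qquad\text{on }y^n=0 .
\label{wall}
\end{equation}
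Second, the chosen components of $(E,C,P)$ vanish on $\Sigma$ both before and
after the correction. By (\ref{wall}) this forces $u''=0$ on $\Sigma$, and hence
$u=O(y^3)$. The boundary data are therefore unchanged, and the hypotheses on
them remain valid for the next correction.

In the first step we take $n=2$, $h=\phi\,\omega_1$ and $\alpha=K=0$, and solve
$E^{0\bar0}=0$. The coefficient of $\phi''$ is $\frac14g_{3\bar3}$, which is
nonzero by (i).

In the second step we take $n=2$,
$h=i\chi\,dz^1d\bar z^0+i\bar\chi\,dz^0d\bar z^1$ and $\alpha=K=0$, and solve
$E^{0\bar1}=0$. The coefficient of $\chi''$ is $-\frac14g_{3\bar3}$, and
$\bar\chi$ does not appear. Every term of this correction contains $dz^0$ or
$d\bar z^0$, so $E^{0\bar0}$ remains identically zero.

In the third step we take $n=1$ and
\[
h=i(m\,d\bar z^0+dz^0\,\bar m),\qquad m=m_adz^a,\qquad
\alpha=\bar f\,dz^0,\qquad K=0,
\]
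and solve $E^{0\bar a}=0$ and $C^0=0$. These are components of $dz^0E$ and
$dz^0\bar C$. Modulo $dz^0$, the first entry of (\ref{symbol}) is
$(iFm-\frac12fT)d\bar z^0$, and the conjugate of the second is
$i(\bar Tm+f\Psi)d\bar z^0$. The coefficient of $(m'',f'')$ is thus invertible
by (ii). As before, $E^{0\bar0}$ is not affected. Since
$d\bar z^1\omega_1=0$, equation (\ref{wall}) shows that $E^{0\bar1}$ still
vanishes on $y^1=0$. Now (\ref{div}) gives
\[
0=C^0=\partial_{\bar1}E^{0\bar1}.
\]
So $E^{0\bar1}$ is holomorphic in $z^1$ and zero for real $z^1$, and must vanish
identically. At this stage $E^{0\bar\nu}=0$ and $C^0=0$ in a full neighbourhood
of $p$.

In the last step we take $n=0$, allow any $K$, and allow any $h$ and $\alpha$
not containing $dz^0$ or $d\bar z^0$. We solve
\[
E^{j\bar k}=0,\qquad C^{\bar k}=0,\qquad P=0,
\]
which is possible by (iii). Since $dz^0\omega_0=0$, equation (\ref{wall}) shows
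that $E^{0\bar\nu}$ and $C^0$ still vanish on $y^0=0$. These constraints
propagate, as in the Cauchy problem of general relativity. By (\ref{div}) we have
$\partial_0E^{0\bar k}=C^{\bar k}=0$. Thus $E^{0\bar k}$ is antiholomorphic in
$z^0$ and zero for real $z^0$, so it vanishes. Next, $P=0$ and $C^k=0$ give
$\partial_0C^0=0$, so $C^0=0$. Finally $\partial_{\bar0}E^{0\bar0}=C^0=0$ gives
$E^{0\bar0}=0$. All components of $E$ now vanish, and we have proved the
following.

\result{A}{The boundary data of every smooth solution of (\ref{field}) satisfy
(\ref{three}) and (\ref{adm}). Conversely, admissible data which satisfy
(\ref{three}) on $\Sigma$ and are nondegenerate at $p$ are the boundary data of
an analytic solution of (\ref{field}) in a neighbourhood of $p$ in
$\mathbb C^4$.}

The boundary conditions of \cite{C1} also prescribe first derivatives of the
torsion, so we need a supplement: \emph{if $T=0$ on $\Sigma$ and the starting
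form has $C=O(y^2)$, then the construction changes $T$ only by $O(y^2)$.} We
check this step by step. Since $u=O(y^3)$ and $T=O(y)$, a correction gives
\[
\delta T=\partial\bar\partial\alpha+O(y^2),\qquad
C=(\partial\bar\partial\alpha)\Psi+O(y^2).
\]
It is enough to show that $\alpha=O(y^4)$, which also preserves $C=O(y^2)$. In
the first two steps $\alpha=0$. In the other two, the part of $\alpha$ cubic in
$y$ is divisible by $(y^n)^2$. Suppose it is nonzero, and let $(y^n)^d\beta$ be
its term of lowest degree in $y^n$, with $d=2$ or $3$. In the part of $C$ linear
in $y$, the coefficient of $(y^n)^{d-2}$ is then
$-\frac i4d(d-1)\omega_n\beta\Psi$. The imposed equations, $C^0=0$ or
$C^{\bar k}=0$, together with (ii) or (iii) at $T=0$, force $\beta=0$. This
contradiction proves the supplement.

It remains to exhibit nondegenerate data. We claim that
\begin{equation}
(F,T,\Psi)=(\hat G,0,\hat V)\ \text{ is nondegenerate if }\
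\re\tr Q^2=0\ \text{ and }\ Q^2\neq0 .
\label{nondeg}
\end{equation}
Use coordinates orthonormal at $p$, and put $\mathcal E=\re Q$ and
$h=ih_{jk}dz^jd\bar z^k$. As $V$ is trace-free, the double dual of its purely
spatial part is $-\mathcal E$; for example $V_{2323}=-\mathcal E_{11}$. The
kernel of the map in (iii) is then given by
\[
\delta_{jk}\tr h-h_{kj}=K\mathcal E_{jk},\qquad
\mathcal E_{jk}\alpha_j=0,\qquad\mathcal E_{jk}h_{jk}=0 .
\]
The first equation gives $h=-K\mathcal E$, and the last then gives
$K\tr\mathcal E^2=0$. So (iii) holds if $\det\mathcal E\neq0$. After a rotation
diagonalizing $\mathcal E$ we also have $V_{2323}\neq0$, which gives (ii).
Condition (i) is clear.

Suppose now that $\det\mathcal E=\frac13\tr\mathcal E^3$ vanishes in every
Lorentz frame. The function $\tr(OQO^{-1}+O'\bar QO'^{-1})^3$ is holomorphic on
the connected group $SO(3,\mathbb C)^2$ and vanishes on its real form
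$O'=\bar O$, so it vanishes identically. Put $O'=1$, $q=\tr Q^2$ and
$N=Q^2-\frac13q\,\mathbf 1$. Then
\[
2\re\tr Q^3+3\tr(ONO^{-1}\bar Q)+3\tr(OQO^{-1}\bar N)=0 .
\]
The constant function and the matrix elements of the spin two representation are
linearly independent, so $N\otimes\bar Q+Q\otimes\bar N=0$. Hence $N=\mu Q$ with
$\mu$ imaginary or zero. It follows that
$Q^3=(\mu^2+\frac13q)Q+\frac13\mu q\,\mathbf 1$. Comparison with the
Cayley--Hamilton identity $Q^3=\frac12qQ+\det Q\,\mathbf 1$ gives $q=6\mu^2$,
which is real. Since $\re q=0$, we get $q=\mu=0$ and $Q^2=0$. This is excluded,
and (\ref{nondeg}) follows.

\section{The exact four dimensional limit}

We begin with the boundary conditions of \cite{C1}. For $B_{\mu\nu}=0$ they
require, on $\Sigma$, that the torsion vanish and that the Chern curvature obey
$R_{\mu\bar\rho\nu\bar\sigma}-R_{\nu\bar\rho\mu\bar\sigma}
=-c\,R_{\mu\nu\rho\sigma}(G)$. The value used there is $c=2$. We allow any real
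$c\neq0$, so that sign conventions do not matter. By the first Bianchi identity
for the Chern connection, these conditions are equivalent to
\begin{equation}
g_{\mu\bar\nu}=G_{\mu\nu},\qquad T_{\mu\nu\bar\rho}=0,\qquad
\partial_{\bar\sigma}T_{\mu\nu\bar\rho}=c\,R_{\mu\nu\rho\sigma}(G)
\qquad\text{on }\Sigma .
\label{old}
\end{equation}
They give $\Psi=2c\hat R$ on $\Sigma$. By (\ref{alg}), the first condition in
(\ref{three}) is $R_{\mu\nu}=0$, as intended. The third is the additional
equation $R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=0$.

Conversely, assume both equations and start from
\[
g_{\mu\bar\rho}=\partial_\mu\partial_{\bar\rho}
\big(2G_{\kappa\lambda}(x)y^\kappa y^\lambda\big)
+\frac{4c}3R_{\mu\kappa\rho\lambda}(x)\,y^\kappa y^\lambda .
\]
The first term has no torsion and equals $G_{\mu\rho}$ on $\Sigma$. By the
cyclic identity the second gives
$T_{\mu\nu\bar\rho}=-2ic\,R_{\mu\nu\rho\sigma}y^\sigma+O(y^2)$, so (\ref{old})
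holds. Let $\iota_X$ denote contraction with
$X^\sigma\partial/\partial\bar z^\sigma$. Then $T=\iota_y\Psi+O(y^2)$, and
therefore
\[
C=\frac12\iota_y(\Psi^2)+O(y^2)=O(y^2).
\]
Theorem A, its supplement and (\ref{nondeg}) now yield the following.

\result{B}{If a smooth solution of (\ref{field}) satisfies (\ref{old}), then
\[
R_{\mu\nu}(G)=0,\qquad R_{\mu\nu\rho\sigma}(G)R^{\mu\nu\rho\sigma}(G)=0 .
\]
If $G$ is analytic and satisfies both equations, an analytic solution obeying
(\ref{old}) exists near every point where the Weyl tensor is neither zero nor of
type N.}

Thus all analytic vacuum metrics of type III extend. The Schwarzschild metric,
whose Kretschmann scalar is $48m^2/r^6$, does not extend near any point. By
(\ref{div}) the obstruction involves second derivatives of $E$, so it cannot be
seen by evaluating the field equation at $y=0$.

To remove the obstruction we note that $\hat V^2$ depends only on
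$\re\tr Q^2$, which can be made zero by changing the phase of $Q$. This is the
analogue of the duality rotation used for the Maxwell field in \cite{MW}. Let
$G$ and $B$ be arbitrary analytic fields, subject to no field equation. We
choose a gauge with $B(p)=0$, by adding a constant to $B$. Let $V$ be an
analytic tensor of Weyl type with $q=\tr Q^2\neq0$ at $p$. We take $V$ to be the
Weyl tensor $W$ of $G$ whenever $W$ has this property. Otherwise we may take a
constant $Q$ in some analytic orthonormal frame. Choose one of the two analytic
phases $\lambda$ with
\[
\lambda^2q=i|q|,
\]
and let $U$ and $U_*$ be the tensors with matrices $\lambda Q$ and $i\lambda Q$.
By (\ref{weyl}),
\begin{equation}
\hat G\hat U=\hat G\hat U_*=0,\qquad\hat U^2=\hat U_*^2=0,\qquad
\hat U\hat U_*=-2|q|\det G\,\Omega\neq0 .
\label{null}
\end{equation}
Split $U=U_++U_-$ into its self-dual and anti-self-dual parts, labelled so that
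$U_*=iU_+-iU_-$. The product of a self-dual and an anti-self-dual two-form
vanishes, and $\iota_X$ does not act on the $dz^\mu$. Hence
$\hat U_+\hat U_-=0$ and $(\iota_X\hat U_\pm)\hat U_\mp=0$, which gives
\begin{equation}
(\iota_X\hat U_*)\hat U=\frac i2\,\iota_X\big(\hat U_+^2-\hat U_-^2\big)
=\frac12\,\iota_X\big(\hat U\hat U_*\big).
\label{contr}
\end{equation}

On $\Sigma$ put $F=i(G_{\mu\nu}+iB_{\mu\nu})dz^\mu d\bar z^\nu$. For a real
constant $\varepsilon$, consider
\begin{equation}
T_\varepsilon=\varepsilon\hat H+\iota_X\hat U_*,\qquad
\Psi_\varepsilon=\hat U+\rho\,\hat U_*+\hat G\sigma .
\label{ansatz}
\end{equation}
The unknowns are a real $(1,1)$-form $\sigma$, a complex vector $X$ and a real
scalar $\rho$. The conditions (\ref{three}) for
$(F,T_\varepsilon,\Psi_\varepsilon)$ are $16+8+1$ real algebraic equations for
these $16+8+1$ real unknowns.

At $p$, where $F=\hat G$, they have the explicit solution
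\begin{equation}
X=0,\qquad\hat G^2\sigma=-\frac i2\varepsilon^2\hat H\bar{\hat H},\qquad
2\rho\,\hat U\hat U_*=-\hat G^2\sigma^2 .
\label{base}
\end{equation}
The first and third conditions in (\ref{three}) follow at once from
(\ref{null}). For the second, note that $i\hat H\bar{\hat H}$ has real
components, so by (\ref{alg}) the matrix $\sigma_{\mu\nu}$ is real and
symmetric. Let $D$ be the even derivation of the exterior algebra with
$D\,dz^\mu=d\bar z^\mu$ and $D\,d\bar z^\mu=0$. It annihilates $\hat G$ and
$\sigma$ by symmetry, and $\hat U$ and $\hat U_*$ by the cyclic identity. Hence
\[
-18\,\hat H\Psi_\varepsilon
=D\big(H_{\mu\nu\rho}\,dz^\mu dz^\nu dz^\rho\,\Psi_\varepsilon\big)=0,
\]
because the form in brackets has type $(5,2)$.

The solution (\ref{base}) is polynomial in $\varepsilon$ and vanishes at
$\varepsilon=0$. At that value, (\ref{null}) and (\ref{contr}) show that the
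linearization of (\ref{three}) in the unknowns is
\[
(\delta\sigma,\delta X,\delta\rho)\mapsto
\Big(\hat G^2\delta\sigma,\ \ \frac12\iota_{\delta X}(\hat U\hat U_*),\ \
2\,\delta\rho\,\hat U\hat U_*\Big),
\]
which is invertible. Moreover the data at $\varepsilon=0$ are
$(\hat G,0,\hat U)$, and by (\ref{nondeg}) they are nondegenerate in suitable
coordinates, which we fix. The Jacobian at (\ref{base}) and the determinants in
(ii) and (iii) are therefore polynomials in $\varepsilon$ which do not vanish at
zero. Fix any $\varepsilon>0$ outside their finitely many roots. If $H(p)=0$,
every $\varepsilon>0$ is allowed. By the implicit function theorem, (\ref{base})
continues uniquely to an analytic solution $(\sigma,X,\rho)$ of (\ref{three}) on
a neighbourhood of $p$ in $\Sigma$.

Finally, define a real $(1,1)$-form $\kappa$ on $\Sigma$ by the linear equation
\[
(F\hat G\kappa)^{\mu\bar\nu}=-\det G\,
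\big(\mathcal S^{\mu\nu}+i\nabla_\rho H^{\rho\mu\nu}\big).
\]
It is uniquely solvable near $p$, since $F\hat G=\hat G^2$ at $p$. The corrected
boundary conditions are
\begin{equation}
g_{\mu\bar\nu}=G_{\mu\nu}+iB_{\mu\nu},\qquad
\partial F=\varepsilon^{-1}T_\varepsilon,\qquad
i\partial\bar\partial F=\varepsilon^{-2}\Psi_\varepsilon+\hat G\kappa
\qquad\text{on }\Sigma .
\label{new}
\end{equation}
The forms $\hat G$, $\hat U$, $\hat U_*$ and $\iota_X\hat U_*$ all have zero
pull-back. Thus $e^*T=e^*\hat H=\frac12d\,e^*F$ and $e^*\Psi=0$, and the data
are admissible whether or not (\ref{low}) holds. The rescaling
$(T,\Psi)\mapsto(sT,s^2\Psi)$, with $s>0$, preserves (\ref{three}). It also
preserves nondegeneracy, since it is absorbed by rescaling $\alpha$, $f$, $K$
and the equations. Any Hermitian metric obeying (\ref{new}) therefore has
\[
E^{\mu\bar\nu}\big|_\Sigma=-\det G\,
\big(\mathcal S^{\mu\nu}+i\nabla_\rho H^{\rho\mu\nu}\big),
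\]
with no terms omitted. If it solves (\ref{field}), the real and imaginary parts
of this identity give (\ref{low}). Conversely, if (\ref{low}) holds, then
$\kappa=0$, the data satisfy (\ref{three}) and are nondegenerate, and Theorem A
applies.

\result{C}{Let $G$ be an analytic Lorentzian metric and $B$ an analytic two-form
near $p$, in a gauge with $B(p)=0$. Let $V$ be an analytic tensor of Weyl type
with $\tr Q^2\neq0$ at $p$. For all but finitely many $\varepsilon>0$, the
boundary conditions (\ref{new}) are defined and admissible near $p$. The field
equation (\ref{field}) has a solution obeying them in a neighbourhood of $p$ in
$\mathbb C^4$ if and only if $G$ and $B$ satisfy (\ref{low}) near $p$. The
solution can be chosen analytic, so that its expansion in $y$ converges.}

For $V=W$, the right sides of (\ref{new}) are algebraic functions of $G$, $B$,
$H$, $\nabla H$ and the Riemann tensor. They are defined by tensor equations,
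and so, given the choice of sign for $\lambda$, they are covariant under
orientation preserving diffeomorphisms. For $B=0$ and $\varepsilon=1$ we have
$\sigma=X=\rho=0$ and $\hat G\kappa=\hat R-\hat W$. The conditions then read
\[
\partial F=0,\qquad i\partial\bar\partial F=(\hat R-\hat W)+\hat U
\qquad\text{on }\Sigma .
\]
These are the data of (\ref{old}), with $2c=1$, after a duality rotation of the
Weyl part. For the Schwarzschild metric $q>0$, so the angle is $\pi/4$, and an
exact non-K\"ahler extension exists near every point.

As in \cite{C1}, the equations (\ref{low}) enter through the choice of boundary
conditions. This cannot be avoided. Omitting $\kappa$ from (\ref{new}) in the
argument above shows that \emph{every} analytic pair $(G,B)$ with $B(p)=0$ is
the restriction of an exact solution near $p$. The equation (\ref{field}) alone
therefore places no condition on these fields.

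We finally show that the auxiliary tensor cannot be dispensed with in general.
Suppose that the boundary data of a solution at $p$ are invariant under
rotations of $(x^1,x^2,x^3)$. Put
\[
\gamma=\omega_1+\omega_2+\omega_3,\qquad
\tau=\frac12\epsilon_{jkl}\,dz^jdz^kd\bar z^l,
\]
so that $\gamma\tau=0$ and $\tau\bar\tau=\frac i2\gamma^3$. Invariant tensors
are built from $\delta_{jk}$ and $\epsilon_{jkl}$. After rescaling the
coordinates, the data must have the form
\begin{gather*}
F=\gamma-\omega_0,\qquad T=t_1\tau+t_2\,dz^0\gamma,\\
\Psi=\psi_1\gamma^2+\psi_2\,\omega_0\gamma+\psi_3\,d\bar z^0\tau
+\bar\psi_3\,dz^0\bar\tau,
\end{gather*}
with $\psi_1$ and $\psi_2$ real. Multiplying out, we find
\begin{align*}
E&=\Big(\psi_1-\frac14|t_1|^2\Big)\gamma^3
+\Big(\psi_2-\psi_1+\frac12|t_2|^2\Big)\omega_0\gamma^2,\\
C&=\Big(t_2\psi_1-\frac i2t_1\bar\psi_3\Big)dz^0\gamma^3,\qquad
P=\big(2\psi_1\psi_2+|\psi_3|^2\big)\omega_0\gamma^3 .
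\end{align*}
If $t_1\neq0$, then $E=C=0$ gives $\psi_1=\frac14|t_1|^2$ and
$|\psi_3|^2=\psi_1|t_2|^2$, and hence $P=2\psi_1^2\,\omega_0\gamma^3\neq0$. So
$t_1=0$. Since $e^*\gamma=0$, it follows from (\ref{adm}) that $H(p)=0$.

On the other hand, the cosmological fields
\[
G=-dt^2+t^{2/3}\,dx^jdx^j,\qquad B_{jk}=\frac2{3\sqrt3}\,\epsilon_{jkl}x^l
\]
solve (\ref{low}). Indeed, in the comoving orthonormal frame both the Einstein
tensor and the stress tensor equal $\frac1{3t^2}\operatorname{diag}(1,1,1,1)$,
and $\sqrt{-\det G}\,H^{123}$ depends only on $t$. These fields are invariant
under rotations about a point $p$ with $x^j=0$, and they have $B(p)=0$ and
$H(p)\neq0$. A covariant rule would assign rotationally invariant boundary data
to them, which we have just excluded.

\result{D}{There is no rule, local or nonlocal, which commutes with orientation
preserving analytic diffeomorphisms and assigns to every analytic solution
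$(G,B)$ of (\ref{low}) near $p$, with $B(p)=0$, a smooth solution of
(\ref{field}) near $p$ with $g_{\mu\bar\nu}=G_{\mu\nu}+iB_{\mu\nu}$ on
$\Sigma$.}

\section{Conclusions}

We have made the four dimensional limit of the Hermitian action exact, both in
the fields and in the imaginary coordinates. The field equation implies
$\partial F\wedge\partial\bar\partial F=0$ and $(\partial\bar\partial F)^2=0$,
and for nondegenerate analytic data these are its only additional integrability
conditions. The boundary conditions of \cite{C1} violate the second one for
every vacuum metric with nonzero Kretschmann scalar. With the corrected
conditions (\ref{new}), local solvability of the Hermitian equation is
equivalent to the full Einstein equations coupled to the antisymmetric tensor.
Every analytic solution of the latter is covered. No auxiliary tensor is needed
where the quadratic Weyl invariant is nonzero, while the cosmological example
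shows that no covariant prescription works for all solutions.

Our results are local, and they do not decide which vacuum metrics of type N
extend under the original conditions (\ref{old}). They also do not produce a
discrete spectrum. The four corrections of section three leave $g_{a\bar b}$
unchanged on $y^0=0$, so its terms of order $y^3$ and higher on that
hypersurface can be chosen freely. Any principle that removes this freedom must
respect (\ref{three}). By Theorem D, it must also either use structure beyond
$G_{\mu\nu}$ and $B_{\mu\nu}$ or exclude some solutions of the low-energy
equations.

\end{document}
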